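\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Benjamin-Ono equation on a bounded background]{A short proof of well-posedness for the Benjamin-Ono equation on a bounded background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary and self-contained proof of J\"ockel's theorem that the Benjamin-Ono equation with a bounded background and a forcing term is locally well-posed in $H^s(\R)$, $\frac12<s\leq2$. The proof consists of two energy estimates with cubic corrections and uses no space-time estimates. It also shows that solutions are unique in $L^\infty H^s$ and exist as long as the background and the forcing are given.
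\end{abstract}
\maketitle

\section{Introduction}

This note concerns real solutions of the Benjamin-Ono equation
\begin{equation}\label{eq_bo}
\phi_t+\HH\phi_{xx}+(\phi^2)_x=0
\end{equation}
that need not decay at spatial infinity. Here $\HH$ is the Hilbert transform. The equation is a model for internal waves in deep water \cite{Ben,Ono}. If we write $\phi=\phi_*+u$ with a bounded profile $\phi_*$, then $u$ solves a problem of the form
\begin{equation}\label{eq_split}
\begin{cases}
u_t+\HH u_{xx}+(u^2)_x+(bu)_x+f=0,\\
u(0)=u_0,
\end{cases}
\end{equation}
where $b=2\phi_*$ and $f$ is the left-hand side of \eqref{eq_bo} evaluated at $\phi_*$.

Following J\"ockel \cite{Joc}, we regard $b$ and $f$ as independent real-valued data. We fix $\varepsilon>0$ and take them from
\begin{align*}
\X&:=L^\infty([0,1];B^{3+\varepsilon}_{\infty,\infty}(\R))\cap C^0([0,1];C^2(\R)),\\
\Y&:=L^\infty([0,1];H^{3+\varepsilon}(\R))\cap C^0([0,1];L^2(\R)),
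\end{align*}
respectively. Let $B^s_R$ be the open ball of radius $R$ around the origin in $H^s(\R)\times\X\times\Y$.

\begin{thm}\label{t_main}
$(a)$ For each $R>0$ there are $T=T(R)>0$ and a unique continuous map
\[
\LL^2_T:B^2_R\to C^0([0,T];H^2(\R))\cap C^1([0,T];L^2(\R))
\]
that assigns to $(u_0,b,f)$ a strong solution of \eqref{eq_split}.

$(b)$ Let $s\in(\frac12,2)$. For each $R>0$ there is $T=T(R)>0$ such that $\LL^2_T$ is defined for all $(u_0,b,f)\in B^s_R$ with $u_0\in H^2(\R)$ and extends uniquely to a continuous map
\[
\LL^s_T:B^s_R\to C^0([0,T];H^s(\R)).
\]

$(c)$ In $(a)$ and $(b)$ one can take $T(R)=1$ for all $R$. For $s\in(\frac12,2]$, the function $\LL^s_T(u_0,b,f)$ is the only distributional solution of \eqref{eq_split} in $L^\infty([0,T];H^s(\R))$.
\end{thm}

Parts $(a)$ and $(b)$ are \cite[Theorem 1.1]{Joc}, and our purpose is to prove them simply. The function $T$ is called non-decreasing in the statement there and non-increasing in the proof. Part $(c)$, which is not in \cite{Joc}, covers both readings.

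Part $(c)$ also makes the main application in \cite{Joc} global in time. For $\sigma>-\frac12$, equation \eqref{eq_bo} has a global flow on $H^\sigma(\T)$ that is continuous into $C^0([0,T];H^\sigma(\T))$ for every $T$ \cite{GKT}. Let $\phi_*$ be a solution given by this flow, with $\sigma>\frac72$. Then $f=0$, and $b=2\phi_*\in\X$ with $\varepsilon=\sigma-\frac72$. Applying Theorem \ref{t_main} on consecutive unit intervals gives the following.

\begin{cor}
Let $\frac12<s\leq2$ and $\sigma>\frac72$. Every datum in $H^s(\R)+H^\sigma(\T)$ gives rise to a unique solution $\phi_*+u$ of \eqref{eq_bo} such that $\phi_*$ follows the periodic flow and $u\in C^0([0,\infty);H^s(\R))$. On bounded time intervals it depends continuously on the datum.
\end{cor}

\subsection{Review of the literature}
For decaying or periodic data, \eqref{eq_bo} is well-posed in $H^s$ for all $s>-\frac12$, by the work of G\'erard, Kappeler, and Topalov \cite{GKT} and of Killip, Laurens, and Vi\c{s}an \cite{KLV}. These results rely on complete integrability. Bore-like data were treated by I\'orio, Linares, and Scialom \cite{ILS} for $s>\frac32$, and Zhidkov data by Gallo \cite{Gal} for $s>\frac54$.

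The only earlier proof of parts $(a)$ and $(b)$ that we know of is the one in \cite{Joc}. It obtains $(a)$ from Kato's theory \cite{Kat}. For $(b)$ it uses the short-time Fourier restriction spaces of \cite{IKT}, bilinear and quadrilinear estimates in these spaces, three energy estimates, and the Bona-Smith argument \cite{BS}. None of these results is used here. The method of \cite{Joc} also yields a priori bounds for $s>\frac14$, which are not part of the theorem and which we do not recover.

The ideas that we borrow are the following. Cubic corrections of an energy are a variant of Shatah's normal forms \cite{Sha}; see \cite{CKSTT,HITW}. Closest to our argument is the work of Molinet, Pilod, and Vento \cite{MPV1,MPV2} on the case $b=f=0$. They correct both the energy of a solution and that of a difference, and our corrections are of the same type as those in \cite{MPV2}. They work at lower regularity and bound the remainders using Strichartz and Bourgain norms. Earlier, Molinet and Vento \cite{MV} had proved unconditional well-posedness of \eqref{eq_bo} for $s>\frac12$ without a gauge transform, also using Bourgain spaces. The Lipschitz bound in $H^{-1/2}$ for \eqref{eq_bo} is due to Ifrim and Tataru \cite{IT}, whose proof uses a gauge transform together with Strichartz and bilinear estimates. Deducing continuity of the flow from frequency weights goes back to Koch and Tzvetkov \cite{KT} and Tao \cite{Tao}. The logarithmic argument for $T=1$ is that of Brezis and Gallouet \cite{BG}.

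What we add is the observation that for $s>\frac12$ every remainder can be bounded at a fixed time by elementary product estimates, and that this remains true in the presence of $b$ and $f$.

\subsection{Sketch of the proof}
We need two estimates. The first is an a priori bound in weighted norms $\|\cdot\|_w$, which include the $H^s$-norm and slightly stronger ones. We add to $\|u\|_w^2$ a cubic term that cancels the contribution of $(u^2)_x$. The symbol of this term gains one power of the \emph{largest} frequency. This pays for the derivative in $(u^2+bu)_x$ when the cubic term is differentiated in time. The remainder is then bounded by Young's inequality, with no symmetrization and no case analysis.

The second estimate bounds the difference $v=u_1-u_2$ of two solutions in $H^{-1/2}$. At this regularity the correction is explicit. It is $-\re\int(u_1+u_2)z^2\,dx$, where $z$ is, up to a constant factor, a primitive of the part of $v$ at large positive frequencies. The cancellation is the Leibniz rule for $(z^2)_{xx}$.

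We apply both estimates to a Galerkin approximation. The second gives convergence in $H^{-1/2}$, and the first upgrades it to convergence in $H^s$. Continuous dependence follows in the same way. The case $s=2$ needs no separate treatment.

\subsection{Structure of the paper}
Section \ref{s_pre} contains notation and fixed-time inequalities. The two energy estimates are proved in Section \ref{s_ee}, and Theorem \ref{t_main} in Section \ref{s_p}.

\section{Preliminaries}\label{s_pre}

Implicit constants may depend on $\varepsilon$ and on the Sobolev exponents. From Section \ref{s_ee} on they may also depend on $R$. They never depend on the weight $w$ or on the truncation parameter $N$ introduced below. We use the unitary Fourier transform and put $\la\xi\ra=(1+\xi^2)^{1/2}$. The symbol of $\HH$ is $-i\operatorname{sgn}\xi$, so that of $\HH\partial_x^2$ is $i\omega(\xi)$ with $\omega(\xi)=\xi|\xi|$. Integrals without a specified domain or variable are taken over $x\in\R$, and they stand for the duality pairing when necessary.

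\subsection{Littlewood-Paley projectors and weights}
The letters $K,L$ range over $\{1,2,4,\dots\}$. Let $\chi_1:\R\to[0,1]$ be smooth, even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. For $K\geq2$ put $\chi_K(\xi)=\chi_1(\xi/K)-\chi_1(2\xi/K)$, which is supported in $\{K/2\leq|\xi|\leq2K\}$. Let $P_K$ and $\Pi_N$ be the Fourier multipliers with symbols $\chi_K$ and $1_{[-N,N]}$. We write $\B=B^{3+\varepsilon}_{\infty,\infty}(\R)$, with norm $\|b\|_\B=\sup_KK^{3+\varepsilon}\|P_Kb\|_{L^\infty}$. Note that $\B\subset W^{3,\infty}(\R)$.

A \emph{weight} is a sequence $w=(w_K)$ with $w_1=1$ and $w_K\leq w_{2K}\leq2^{2+\varepsilon/2}w_K$. We set
\[
\|u\|_w^2:=\sum_Kw_K^2\|P_Ku\|_{L^2}^2=\int_\R W|\hat u|^2\,d\xi,
\qquad W:=\sum_Kw_K^2\chi_K^2,
\]
and denote the corresponding inner product by $\la\cdot,\cdot\ra_w$. The function $W$ is smooth and even, equals $1$ on $[-1,1]$, and is comparable to $w_K^2$ where $\la\xi\ra\sim K$. Moreover,
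\begin{equation}\label{e_W}
1\lesssim W(\xi)\lesssim\la\xi\ra^{4+\varepsilon},\qquad
|\xi W'(\xi)|\lesssim W(\xi),\qquad
W(\xi)\lesssim W(\eta)\ \text{ if }|\xi|\leq2|\eta|.
\end{equation}
For $0\leq s\leq2$, the weight $w_K=K^s$ gives a norm equivalent to that of $H^s$.

\begin{lem}\label{l_weight}
Let $0\leq s\leq2$ and let $\mathcal C\subset H^s$ be compact. There is a weight $w$ such that $\|\cdot\|_w$ is bounded on $\mathcal C$ and the following holds. If $\sup_{n,t}\|v_n(t)\|_w<\infty$ and $(v_n)$ converges in $C^0([0,T];H^{-1/2})$, then $(v_n)$ converges in $C^0([0,T];H^s)$.
\end{lem}
\begin{proof}
By compactness there are $1=K_0<K_1<\cdots$ such that
\[
\sum_{K\geq K_j}K^{2s}\|P_Ku\|_{L^2}^2\leq2^{-j(1+\varepsilon)}\qquad\text{for all }u\in\mathcal C,\ j\geq1.
\]
Put $w_K=2^{j\varepsilon/2}K^s$ for $K_j\leq K<K_{j+1}$. This is a weight, and $\|\cdot\|_w$ is bounded on $\mathcal C$. Since $K^s/w_K$ decreases to $0$, the last claim follows from
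\[
\|v\|_{H^s}\lesssim K^{s+\frac12}\|v\|_{H^{-1/2}}+K^sw_K^{-1}\|v\|_w.\qedhere
\]
\end{proof}

\subsection{Product estimates}
Let $\Gamma=\{\xi\in\R^3:\xi_1+\xi_2+\xi_3=0\}$, with the measure $d\xi_1d\xi_2$. For a symbol $\nu$ on $\Gamma$ we define
\[
\Lambda_\nu(g_1,g_2,g_3):=(2\pi)^{-\frac12}\int_\Gamma\nu(\xi)\hat g_1(\xi_1)\hat g_2(\xi_2)\hat g_3(\xi_3),
\]
so that $\Lambda_1(g_1,g_2,g_3)=\int g_1g_2g_3$. We write $\xi_1^*,\xi_2^*,\xi_3^*$ for the three frequencies in order of decreasing modulus. On $\Gamma$ we have $|\xi_1^*|\leq2|\xi_2^*|$. We will always use Young's inequality
\begin{equation}\label{e_young}
\int_\Gamma|G_1(\xi_1)G_2(\xi_2)G_3(\xi_3)|\leq\|G_1\|_{L^2}\|G_2\|_{L^2}\|G_3\|_{L^1}
\end{equation}
with the factor of lowest frequency in $L^1$.

For example, it gives the classical bound
\begin{equation}\label{e_prod}
\Big|\int g_1g_2g_3\Big|\lesssim\prod_{j=1}^3\|g_j\|_{H^{r_j}}
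\quad\text{if }r_1+r_2+r_3>\tfrac12\text{ and }r_i+r_j\geq0\text{ for }i\neq j.
\end{equation}
Indeed, where $|\xi_3|$ is the smallest we have $1\lesssim\la\xi_1\ra^{r_1}\la\xi_2\ra^{r_2}\la\xi_3\ra^{-r_1-r_2}$, and $\|\la\xi\ra^{-r_1-r_2}\hat g_3\|_{L^1}\lesssim\|g_3\|_{H^{r_3}}$ by Cauchy-Schwarz. In particular, for $s>\frac12$, multiplication by an element of $H^s$ is bounded on $H^r$ whenever $|r|\leq s$.

By \eqref{e_W} we also have $W(\xi+\eta)^{1/2}\lesssim W(\xi)^{1/2}+W(\eta)^{1/2}$, and hence
\begin{equation}\label{e_alg}
\|u^2\|_w\lesssim\|\hat u\|_{L^1}\|u\|_w.
\end{equation}

The next lemma contains the estimates that we need for the background.

\begin{lem}\label{l_b}
Let $b\in\B$ be real and let $w$ be a weight. Then
\begin{align}
\|bu\|_w&\lesssim\|b\|_\B\|u\|_w,\label{e_b1}\\
|\la(bu)_x,u\ra_w|&\lesssim\|b\|_\B\|u\|_w^2&&\text{if $u$ is real and $\supp\hat u$ is compact},\label{e_b2}\\
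\Big|\int bp^2\Big|&\lesssim\|b\|_\B\|p\|_{H^{-1/2}}^2&&\text{if $p\in L^2$ and $\supp\hat p\subset[0,\infty)$}.\label{e_b3}
\end{align}
In particular, multiplication by $b$ is bounded on $H^r$ for $0\leq r\leq2$, and by duality on $H^{-1/2}$.
\end{lem}
\begin{proof}
Assume $\|b\|_\B=1$. Let $g,h\in L^2$, and suppose that $|\xi+\eta|\geq K/4$ for all $\xi\in\supp\hat g$ and $\eta\in\supp\hat h$. Then $\int(P_Lb)gh=0$ for $L<K/8$, and summing over the remaining $L$ gives
\begin{equation}\label{e_sep}
\Big|\int bgh\Big|\lesssim K^{-3-\varepsilon}\|g\|_{L^2}\|h\|_{L^2}.
\end{equation}
For $p$ as in \eqref{e_b3} this yields $|\int bP_Kp\,P_Lp|\lesssim(KL)^{-3/2}\|P_Kp\|_{L^2}\|P_Lp\|_{L^2}$, the case $K=L=1$ being trivial. Summation over $K$ and $L$ proves \eqref{e_b3}.

Next, let $\tilde u_K$ be the part of $u$ with frequencies $K/4\leq|\xi|\leq4K$, or $|\xi|\leq4$ if $K=1$. Put $\rho_K=P_K(b(u-\tilde u_K))$. By \eqref{e_sep} and duality, $\|\rho_K\|_{L^2}\lesssim K^{-3-\varepsilon}\|u\|_{L^2}$. Since $w_K\leq K^{2+\varepsilon/2}$, we obtain
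\begin{equation}\label{e_sum}
\sum_Kw_K^2\big(\|\tilde u_K\|_{L^2}^2+K^2\|\rho_K\|_{L^2}^2\big)\lesssim\|u\|_w^2.
\end{equation}
Now \eqref{e_b1} follows from $P_K(bu)=P_K(b\tilde u_K)+\rho_K$. For \eqref{e_b2} we write
\[
P_K(bu)_x=b\,\partial_xP_Ku+[P_K\partial_x,b]\tilde u_K+\partial_x\rho_K.
\]
The convolution kernel $k_K$ of $P_K\partial_x$ satisfies $\|xk_K\|_{L^1}\lesssim1$. Hence the commutator has norm $\lesssim\|b_x\|_{L^\infty}$ on $L^2$. Also, $\int b\,\partial_xP_Ku\,P_Ku=-\frac12\int b_x(P_Ku)^2$. We pair the last display with $w_K^2P_Ku$, sum over $K$, and use \eqref{e_sum}.
\end{proof}

\subsection{Resonance function}
Given a weight, put $m(\xi)=\xi W(\xi)$ and define, almost everywhere on $\Gamma$,
\[
\Omega:=\omega(\xi_1)+\omega(\xi_2)+\omega(\xi_3),\qquad
\mu:=\frac23\,\frac{m(\xi_1)+m(\xi_2)+m(\xi_3)}{\Omega}.
\]
The symbol $\mu$ is real, symmetric, and even. Thus $\Lambda_\mu(u,u,u)$ is real for real $u$.

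\begin{lem}\label{l_mu}
We have $|\mu|\lesssim\la\xi_1^*\ra^{-1}W(\xi_1^*)^{1/2}W(\xi_2^*)^{1/2}$.
\end{lem}
\begin{proof}
We may assume $\xi_j=\xi_j^*$. Then $\xi_2$ and $\xi_3$ have the same sign, so $|\Omega|=2|\xi_2\xi_3|\geq|\xi_1\xi_3|$. The function $m$ is odd, and $|m'|\lesssim W(\xi_1)$ on $[-|\xi_1|,|\xi_1|]$ by \eqref{e_W}. Therefore
\[
|m(\xi_1)+m(\xi_2)|+|m(\xi_3)|\lesssim|\xi_3|W(\xi_1).
\]
If $|\xi_1|\leq1$, the numerator of $\mu$ is $\xi_1+\xi_2+\xi_3=0$. We conclude that $|\mu|\lesssim\la\xi_1\ra^{-1}W(\xi_1)$, and $W(\xi_1)\lesssim W(\xi_2)$ finishes the proof.
\end{proof}

\section{Energy estimates}\label{s_ee}

The first estimate concerns the truncated problem
\begin{equation}\label{eq_gal}
u_t+\HH u_{xx}=-\Pi_N\big((u^2+bu)_x+f\big),\qquad u(0)=\Pi_Nu_0,
\end{equation}
where $N\geq1$. This is an ordinary differential equation in the Hilbert space $\Pi_NL^2$. Its vector field is continuous in $t$ and Lipschitz in $u$ on bounded sets. Solutions satisfy $\frac{d}{dt}\|u\|_{L^2}^2=-\int b_xu^2-2\int fu$. Hence, if $\|u_0\|_{L^2},\|b\|_\X,\|f\|_\Y\leq R$, there is a unique solution $u\in C^1([0,1];\Pi_NL^2)$, and
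\begin{equation}\label{e_L2}
\sup_{t\in[0,1]}\|u(t)\|_{L^2}\lesssim1.
\end{equation}

\begin{lem}\label{l_ee1}
Let $\|u_0\|_{L^2},\|b\|_\X,\|f\|_\Y\leq R$, let $u$ solve \eqref{eq_gal}, and put
\[
A(t):=1+\|\hat u(t)\|_{L^1}^2+\|\widehat{bu}(t)\|_{L^1}.
\]
There is $C=C(R,\varepsilon)$ such that for every weight $w$ and every $t\in[0,1]$,
\begin{equation}\label{e_ee1}
1+\|u(t)\|_w^2\leq C(1+\|u_0\|_w^2)\exp\Big(C\int_0^tA(t')\,dt'\Big).
\end{equation}
\end{lem}

The second estimate holds for arbitrary distributional solutions. Let $\frac12<s\leq2$, $b\in\X$, and $f\in L^\infty H^{s-1}$. If $u\in L^\infty H^s$ solves the equation in \eqref{eq_split}, then $u_t\in L^\infty H^{s-2}$. Thus $u$ is continuous with values in $H^{-1/2}$, and its initial value is well defined.

\begin{lem}\label{l_ee2}
Let $\frac12<s\leq2$ and $T\leq1$. For $j=1,2$, let $u_j$ be a real solution of \eqref{eq_split} on $[0,T]$ with data $(u_{j,0},b_j,f_j)$, and assume that $\|u_j\|_{L^\infty H^s},\|b_j\|_\X,\|f_j\|_{L^\infty H^{s-1}}\leq R$. Then
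\begin{equation}\label{e_ee2}
\|u_1-u_2\|_{L^\infty H^{-1/2}}\lesssim\|u_{1,0}-u_{2,0}\|_{H^{-1/2}}+\|b_1-b_2\|_\X+\|f_1-f_2\|_{L^\infty H^{-1/2}}.
\end{equation}
\end{lem}

\subsection{Proof of the first energy estimate}
Let $F$ be the right-hand side of the equation in \eqref{eq_gal}. Since $u=\Pi_Nu$ and $\HH\partial_x^2$ is skew-adjoint, $\frac{d}{dt}\|u\|_w^2=-2\la(u^2+bu)_x+f,u\ra_w$. By symmetry,
\[
-2\la(u^2)_x,u\ra_w=2i\Lambda_{m(\xi_1)}(u,u,u)=i\Lambda_{\mu\Omega}(u,u,u).
\]
On the other hand, $\hat u_t=-i\omega\hat u+\hat F$ gives
\[
\frac{d}{dt}\Lambda_\mu(u,u,u)=-i\Lambda_{\mu\Omega}(u,u,u)+3\Lambda_\mu(F,u,u).
\]
Therefore $E_I:=\|u\|_w^2+\Lambda_\mu(u,u,u)$ satisfies
\begin{equation}\label{e_id1}
\frac{d}{dt}E_I=-2\la(bu)_x+f,u\ra_w+3\Lambda_\mu(F,u,u).
\end{equation}

The first term on the right is $O(1+\|u\|_w^2)$, by \eqref{e_b2} and $\|f\|_w\lesssim1$. For the second term, note that $|\hat F|\leq\la\xi\ra G$ with $G:=|\widehat{u^2}|+|\widehat{bu}|+|\hat f|$. The factor $\la\xi\ra$ is absorbed by the gain in Lemma \ref{l_mu}, so \eqref{e_young} yields
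\[
|\Lambda_\mu(F,u,u)|\lesssim\|W^{1/2}G\|_{L^2}\|u\|_w\|\hat u\|_{L^1}+\|G\|_{L^1}\|u\|_w^2.
\]
We have $\|G\|_{L^1}\lesssim A$. By \eqref{e_alg} and \eqref{e_b1}, $\|W^{1/2}G\|_{L^2}\lesssim1+(1+\|\hat u\|_{L^1})\|u\|_w$. Altogether,
\begin{equation}\label{e_dE1}
\frac{d}{dt}E_I\lesssim A\,(1+\|u\|_w^2).
\end{equation}

It remains to compare $E_I$ with $\|u\|_w^2$. In Lemma \ref{l_mu} we use $\la\xi_1^*\ra^{-1}\leq\la\xi_1^*\ra^{-1/4}\la\xi_3^*\ra^{-3/4}$. By \eqref{e_L2} we have $\|\la\xi\ra^{-3/4}\hat u\|_{L^1}\lesssim1$. Hence \eqref{e_young} and \eqref{e_W} give, for every $K$,
\[
|\Lambda_\mu(u,u,u)|\lesssim\|\la\xi\ra^{-\frac14}W^{\frac12}\hat u\|_{L^2}\|u\|_w\lesssim\big(K^{-\frac14}\|u\|_w+K^{2+\varepsilon}\big)\|u\|_w.
\]
Taking $K$ large in terms of $R$ and $\varepsilon$, we find $|\Lambda_\mu(u,u,u)|\leq\frac12\|u\|_w^2+C_0$ with $C_0=C_0(R,\varepsilon)$. Thus $E_I+C_0+1\sim1+\|u\|_w^2$, and \eqref{e_ee1} follows from \eqref{e_dE1} and Gronwall's inequality.\qed

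\subsection{Proof of the second energy estimate}
Put $v=u_1-u_2$, $a=u_1+u_2$, and $c=a+b_1$. Then
\begin{equation}\label{eq_v}
v_t+\HH v_{xx}+(cv)_x=g,\qquad g:=-((b_1-b_2)u_2)_x-(f_1-f_2).
\end{equation}
From \eqref{e_prod} and Lemma \ref{l_b} we obtain three facts. Multiplication by $a$ and by $c$ is bounded on $H^{\pm1/2}$. The function $h:=a_t+\HH a_{xx}$ is bounded in $H^{s-1}$. Finally, $\|g\|_{L^\infty H^{-1/2}}$ is bounded by the right-hand side of \eqref{e_ee2}.

Let $\kappa=1+2\|a\|_{L^\infty_{t,x}}$, so that $\kappa\sim1$. Define $\ell$, $p$, and $z$ by
\[
\ell=\Pi_\kappa v,\qquad\hat p=1_{\xi>\kappa}\hat v,\qquad\hat z=\hat p/\xi.
\]
Then $v=\ell+p+\bar p$ and $z_x=ip$. We use the energy
\[
E_{I\!I}:=\|\ell\|_{L^2}^2+\int p\bar z-\re\int az^2.
\]
Here $\int p\bar z=\int_\kappa^\infty\xi^{-1}|\hat v|^2\,d\xi\geq\kappa\|z\|_{L^2}^2\geq2|\int az^2|$. Consequently $E_{I\!I}\sim\|v\|_{H^{-1/2}}^2$.

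The functions $a$ and $p$ belong to $L^\infty H^s\cap W^{1,\infty}H^{s-2}$. The functions $z$ and $z^2$ belong to $L^\infty H^{s+1}\cap W^{1,\infty}H^{s-1}$. Since $2s-1>0$, the pairings $H^s\times H^{s-1}$ and $H^{s-2}\times H^{s+1}$ are continuous. By mollification in $x$, it follows that $E_{I\!I}$ is Lipschitz in $t$ and can be differentiated almost everywhere by the product rule.

On positive frequencies $\HH=-i$. Thus \eqref{eq_v} shows that $Z:=z_t-iz_{xx}$ is given by
\[
\hat Z=1_{\xi>\kappa}\big(-i\,\widehat{cv}+\hat g/\xi\big).
\]
Since $c$ is real and $v\bar p=\ell\bar p+|p|^2+\bar p^2$, we get
\begin{equation}\label{e_quad}
\frac{d}{dt}\int p\bar z=2\re\int Z\bar p=-2\im\int c\,(p^2+\ell p)+2\re\int g\bar z.
\end{equation}
The term to be removed is $-2\im\int ap^2$. The function $z^2$ has only positive frequencies, so the Leibniz rule gives
\[
(z^2)_t+\HH(z^2)_{xx}=2zZ-2iz_x^2=2zZ+2ip^2.
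\]
Using that $\HH\partial_x^2$ is skew-symmetric, we obtain
\begin{equation}\label{e_cub}
\frac{d}{dt}\re\int az^2=-2\im\int ap^2+\re\int(hz^2+2azZ).
\end{equation}
We subtract \eqref{e_cub} from \eqref{e_quad} and add the derivative of $\|\ell\|_{L^2}^2$. This gives
\begin{equation}\label{e_id2}
\begin{split}
\frac{d}{dt}E_{I\!I}={}&-2\im\int b_1p^2-\re\int hz^2\\
&+2\int(cv\,\ell_x+g\ell)-2\im\int c\ell\,p+2\re\int(g\bar z-az\,Z).
\end{split}
\end{equation}

Let $n:=\|v\|_{H^{-1/2}}+\|g\|_{H^{-1/2}}$. The functions $cv$, $g$, $p$, and $Z$ are $O(n)$ in $H^{-1/2}$. The functions $\ell$, $\ell_x$, $c\ell$, $z$, and $az$ are $O(n)$ in $H^{1/2}$. So the second line of \eqref{e_id2} is $O(n^2)$. The first line is $O(n^2)$ as well, by \eqref{e_b3} and by \eqref{e_prod} with the exponents $(s-1,\frac12,\frac12)$. Hence
\[
\frac{d}{dt}E_{I\!I}\lesssim E_{I\!I}+\|g\|_{H^{-1/2}}^2,
\]
and Gronwall's inequality proves \eqref{e_ee2}.\qed

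\section{Proof of Theorem \ref{t_main}}\label{s_p}

Fix $s\in(\frac12,2]$ and $R>0$. For data in $B^s_R$, let $u^N$ be the solution of \eqref{eq_gal}.

\subsection{Uniform bounds for the approximate solutions}

\begin{lem}\label{l_unif}
There are $T\in(0,1]$, $M$, and $N_0$, depending only on $s$, $\varepsilon$, and $R$, such that $\|u^N(t)\|_{H^s}\leq M$ for all data in $B^s_R$, all $N\geq N_0$, and all $t\in[0,T]$.
\end{lem}
\begin{proof}
Let $y=1+\|u^N\|_{H^s}^2$. Since $s>\frac12$, Cauchy-Schwarz and \eqref{e_b1} give $A\lesssim y$. By \eqref{e_ee1} with $w_K=K^s$, there is $C_1\geq1$ such that $y(t)\leq C_1\exp(C_1\int_0^ty\,dt')$. Put $T=(3C_1^2)^{-1}$. If $t\leq T$ and $y\leq3C_1$ on $[0,t]$, then $y(t)\leq eC_1<3C_1$. By continuity, $y\leq3C_1$ on $[0,T]$.
\end{proof}

\subsection{Existence, uniqueness, and continuous dependence}\label{ss_lwp}
Let $T$ be any time for which the conclusion of Lemma \ref{l_unif} holds, and let $N\geq N_0$. Then $A\lesssim1$ on $[0,T]$, so \eqref{e_ee1} gives, for every weight $w$,
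\begin{equation}\label{e_wb}
\sup_{t\in[0,T]}\|u^N(t)\|_w\lesssim1+\|u_0\|_w.
\end{equation}

\textit{Existence.} The function $u^N$ solves \eqref{eq_split} with data $(\Pi_Nu_0,b,f^N)$, where
\[
f^N:=f-(1-\Pi_N)\big(((u^N)^2+bu^N)_x+f\big).
\]
The expression to which $1-\Pi_N$ is applied is bounded in $L^\infty H^{s-1}$, uniformly in $N$. So $f^N$ is bounded in that space, and $\|f^N-f\|_{L^\infty H^{-1/2}}\lesssim N^{1/2-s}$. By Lemma \ref{l_ee2}, $u^N$ converges to some $u$ in $C^0([0,T];H^{-1/2})$ as $N\to\infty$.

Suppose that $u_0\in H^r$ with $s\leq r\leq2$. Lemma \ref{l_weight}, applied to $\mathcal C=\{u_0\}\subset H^r$, and \eqref{e_wb} show that $u^N\to u$ in $C^0([0,T];H^r)$. Taking $r=s$, we see that $u\in C^0([0,T];H^s)$ solves \eqref{eq_split}. We set $\LL^s_T(u_0,b,f):=u$. By Fatou's lemma, $u$ also satisfies \eqref{e_wb} for every weight. If $u_0\in H^2$, we may take $r=2$. The identity
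\begin{equation}\label{e_ut}
u_t=-\HH u_{xx}-(u^2+bu)_x-f
\end{equation}
then shows that $u\in C^0([0,T];H^2)\cap C^1([0,T];L^2)$, so $u$ is a strong solution.

\textit{Uniqueness.} By Lemma \ref{l_ee2}, two solutions in $L^\infty([0,T];H^s)$ with the same data coincide. In particular, $\LL^s_T=\LL^2_T$ whenever $u_0\in H^2$.

\textit{Continuity.} Let $(u_{n,0},b_n,f_n)\to(u_0,b,f)$ in $B^s_R$, and let $u_n$ and $u$ be the corresponding solutions. Lemma \ref{l_ee2} gives $u_n\to u$ in $C^0([0,T];H^{-1/2})$. Let $w$ be the weight that Lemma \ref{l_weight} assigns to the compact set $\{u_{n,0}:n\in\mathbb N\}\cup\{u_0\}\subset H^s$. By \eqref{e_wb}, $\sup_{n,t}\|u_n(t)\|_w<\infty$. Hence $u_n\to u$ in $C^0([0,T];H^s)$. If $s=2$, then \eqref{e_ut} gives convergence in $C^1([0,T];L^2)$ as well.

The case $s=2$ proves part $(a)$. The case $s<2$ proves part $(b)$, where the extension is unique because $H^2$ is dense in $H^s$. We have also proved the uniqueness statement in part $(c)$.

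\subsection{The time of existence}
To finish the proof of $(c)$, it suffices to show that Lemma \ref{l_unif} holds with $T=1$. Write $u=u^N$ and assume $N^{2s-1}>R^3$. Let $[0,t_*]$ be the largest subinterval of $[0,1]$ starting at $0$ on which
\begin{equation}\label{e_boot}
\|u\|_{H^s}^3\leq N^{2s-1}.
\end{equation}

We first bound $u$ in $H^{1/2}$ using the Hamiltonian $\mathcal E=\int(\frac12u\HH u_x+\frac13u^3)$. Sobolev's inequality and \eqref{e_L2} give $\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^2\|u\|_{H^{1/2}}\lesssim\|u\|_{H^{1/2}}$. So $\mathcal E+C_2\sim1+\|u\|_{H^{1/2}}^2$ for a suitable $C_2=C_2(R,\varepsilon)$. With $q=\HH u_x+\Pi_N(u^2)$, equation \eqref{eq_gal} reads $u_t=-q_x-\Pi_N((bu)_x+f)$. Therefore
\[
\frac{d}{dt}\mathcal E=\int qu_t=-\int q\,(bu)_x-\int qf.
\]
By \eqref{e_L2}, $|\int qf|\lesssim1$. Let $p$ now be the part of $u_x$ with positive frequencies. Then $u_x\HH u_x=2\im p^2$, and
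\[
\int q\,(bu)_x=2\im\int bp^2+\int b_xu\,\HH u_x+\frac23\int b_xu^3-\int(bu)_x\,(1-\Pi_N)(u^2).
\]
The first three terms are $O(1+\|u\|_{H^{1/2}}^2)$. For the first we use \eqref{e_b3}. For the second we use that multiplication by $b_x$ is bounded on $L^2$ and on $H^1$, hence on $H^{1/2}$. For the third we use the $L^3$-bound above. On $[0,t_*]$ the last term is at most
\[
\|(bu)_x\|_{H^{s-1}}\|(1-\Pi_N)(u^2)\|_{H^{1-s}}\lesssim N^{1-2s}\|u\|_{H^s}^3\leq1.
\]
By Gronwall's inequality, $\|u\|_{H^{1/2}}\lesssim1$ on $[0,t_*]$.

Next, splitting at $|\xi|=\lambda\geq1$ and using Cauchy-Schwarz gives, for any $g\in H^s$,
\[
\|\hat g\|_{L^1}\lesssim\sqrt{\log(1+\lambda)}\,\|g\|_{H^{1/2}}+\lambda^{\frac12-s}\|g\|_{H^s}.
\]
We apply this to $g=u$ and $g=bu$, with $\lambda^{s-1/2}=2+\|u\|_{H^s}$. In view of \eqref{e_b1}, we obtain $A\lesssim Y:=\log(2+\|u\|_{H^s})$ on $[0,t_*]$. Taking logarithms in \eqref{e_ee1} with $w_K=K^s$ now yields
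\[
Y(t)\lesssim1+\int_0^tY(t')\,dt'.
\]
Hence $\|u\|_{H^s}\leq M$ on $[0,t_*]$, for some $M\geq R$ that depends only on $s$, $\varepsilon$, and $R$. Choose $N_0$ with $N_0^{2s-1}>M^3$. For $N\geq N_0$ the inequality \eqref{e_boot} is strict at $t_*$, so $t_*=1$ by continuity. Thus Lemma \ref{l_unif} holds with $T=1$, and Section \ref{ss_lwp} applies on $[0,1]$. This completes the proof of Theorem \ref{t_main}.\qed

\end{document}
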